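# Third-Order Asymptotics for the $K$-User Gaussian Multiple-Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the second-order coding rate region of the $K$-user Gaussian multiple-access channel at every boundary point of the capacity region and for every average error probability $\varepsilon\in(0,1)$. We also prove that the third-order term is $\frac12\log n$. At corner points the remainder is $O(1)$. Where several users share one tight constraint, the dispersion is given by an explicit convex program, and for $\varepsilon<\frac12$ the remainder is negative and of exact order $\sqrt{\log n}$. The third-order converse is new even for two users. It combines an extremal choice of product subcode with a Berry–Esseen theorem for the inner products of the retained codewords.

## I. Introduction

In the Gaussian multiple-access channel (MAC), $K$ transmitters encode independent messages, and the receiver observes the sum of their codewords in Gaussian noise. The capacity region is classical [24]. For one user, the optimal code size at blocklength $n$ and error probability $\varepsilon$ is known up to a constant factor [10], [11]:
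$$\log M^*=n\mathsf C(P)+\sqrt{n\mathsf V(P)}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1),$$
where $\mathsf C(x)=\frac12\log(1+x)$ and $\mathsf V(x)=\frac{x(x+2)}{2(x+1)^2}$. This paper obtains the counterpart of this expansion for any number of users.

### A. Related Work

Second-order inner bounds appear in [6], [7]. Yavas, Kostina and Effros [5] proved a $K$-user inner bound with third-order term $\frac12\log n$. The converses of Fong and Tan [8] and Kosut [9] have remainders $O(\sqrt{n\log n})$ and $O(\sqrt n)$.

Tan [1] gave the first matching second-order converse, at the two corner points of the two-user channel. He then treated the relative interior of the two-user sum-rate face, where mixing power splits reduces the dispersion for $\varepsilon<\frac12$ [2]. Yavas and Tan [3] obtained the second-order weighted sum rate for a class of two-user discrete MACs. These characterizations are accurate to $o(\sqrt n)$. For $K$ users, Han and Yagi [4] recently gave a wringing-free proof of the strong converse.

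### B. Main Contribution and Techniques

We extend the characterizations of [1], [2] to all $K$ and all faces, and reduce their $o(\sqrt n)$ remainder to $O(1)$ in the converse.

Rectangular subcodes, subgaussian pieces of codebooks, and conditioning on correct decoding are used in [1]–[3], following work on output distributions of good codes [13]. We obtain all the needed regularity from one maximization, related to wringing [9]. Its cost in rate is offset by the gain in success probability and the saving in power that it produces.

We then bound the Hermite coefficients of the output with Föllmer's drift [15], and transfer the bounds to the cumulants of each codebook. Improved level inequalities in a different setting appear in [16], and the principle that variance bounds give a central limit theorem for inner products appears in [17].

The resulting optimization over covariance matrices, which need not commute, is solved by eigenvalue interlacing. The answer has the form of rate splitting [14].

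### C. Notation

Logarithms are natural. For a set $S$ of users, $a_S=\sum_{k\in S}a_k$ for numbers, vectors and matrices. Code sizes multiply instead: $M_S=\prod_{k\in S}M_k$.

We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|$ and $\|\cdot\|_{\rm tr}$ for the operator and trace norms, and $\|\cdot\|_r$ for the $L^r$ norm. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. For a random tensor $U$, viewed as a vector, $\mathsf S(U)=\mathbb E[UU^\top]$.

Positive constants $c,C$ do not depend on $n$, and $n$ is always large. The relation $a\lesssim_m b$ means $a\le(Cm)^{Cm}b$. Finally, $\eta_n=\sqrt{(\log n)/n}$.

## II. Problem Setting, Definitions and Main Result

### A. Gaussian MAC model

The output is $Y=X_1+\dots+X_K+Z\in\mathbb R^n$, with $Z\sim\mathcal N(0,I)$. User $k$ has $M_k$ equiprobable codewords, each of squared norm at most $nP_k$, where $P_k>0$. The messages are independent. Let $s_n(M)$ be the supremum, over codes of sizes $M=(M_k)$, of the probability that all messages are decoded correctly.

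### B. Definitions and the first-order region

The capacity region consists of the vectors $R\ge0$ with $R_S\le\mathsf C(P_S)$ for all $S$. Fix such an $R$ for which some nonempty set is tight. By strict concavity of $\mathsf C$, the tight sets form a chain
$$\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_J.$$
Put $B_j=S_j\setminus S_{j-1}$, $p_j=P_{S_j}$, $q_j=1+p_j$ and $\mathcal I_j=[p_{j-1},p_j)$. At a corner point every *block* $B_j$ is a singleton.

**Definition 1.** The second-order region $\mathcal L(\varepsilon;R)$ is the closure of the set of $L\in\mathbb R^K$ for which some sequence of codes has $\liminf n^{-1/2}(\log M_k-nR_k)\ge L_k$ for all $k$, and error probability with limit superior at most $\varepsilon$.

**Definition 2.** A *layering* of $B_j$ is a family of measurable functions $\xi_k:\mathcal I_j\to[0,1]$, $k\in B_j$, with sum $1$. Its *moments* are $(\int\xi_k\,dx,\int\xi_k\,d\mathsf C)_{k\in B_j}$. With $\Theta(\xi_k)=\iint\min\{\xi_k(x),\xi_k(y)\}\,dx\,dy$, its *value* is
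$$\sum_{k\in B_j}\Theta(\xi_k)=|\mathcal I_j|^2-\frac12\iint\sum_{k\in B_j}|\xi_k(x)-\xi_k(y)|\,dx\,dy.\tag{1}$$
Let $\bar u_j$ be the largest value of a layering with moments $(P_k,R_k)_{k\in B_j}$, and let $\underline u_j=\sum_{k\in B_j}P_k^2$.

Section III-A shows that the maximum exists and that $\underline u_j\le\bar u_j$. For $u\in\mathcal U:=\prod_j[\underline u_j,\bar u_j]$, define symmetric $J\times J$ matrices by
$$V^0_{ij}=\frac{p_i+p_ip_j/2}{q_iq_j},\qquad V(u)_{ij}=V^0_{ij}+\frac{p_i^2-(u_1+\dots+u_i)}{2q_iq_j}\qquad(i\le j).$$
Then $V(u)\succeq V^0\succ0$. With componentwise inequalities, put
$$\Psi_V(\ell)=\Pr(\mathcal N(0,V)\ge\ell),\qquad\Psi^*(\ell)=\max_{u\in\mathcal U}\Psi_{V(u)}(\ell).$$

Fix $b_0>0$. We consider code sizes with $|\log M_k-nR_k|\le b_0\sqrt n$ for all $k$, and set
$$\ell_j=\frac{\log M_{S_j}-n\mathsf C(p_j)-\frac12\log n}{\sqrt n}.$$
All bounds below are uniform over such $M$.

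### C. Existing inner bound

Spherical codebooks give the following bound. Section III-G also recovers it.

**Theorem 1** (Yavas, Kostina and Effros [5])**.** $s_n(M)\ge\Psi_{V(\underline u)}(\ell)-Cn^{-1/2}$.

### D. Main result

**Theorem 2.**

(a) For every $K$ and every $R$ as above,
$$\Psi^*(\ell)-C\eta_n\le s_n(M)\le\Psi^*(\ell)+Cn^{-1/2}.$$

(b) If $\Psi^*(\ell)\ge\frac12$, then $\Psi^*(\ell)=\Psi_{V(\bar u)}(\ell)$.

(c) If some block contains at least two users and $\Psi^*(\ell)\ge\frac12+\varepsilon_0$ for a fixed $\varepsilon_0>0$, then $s_n(M)\le\Psi^*(\ell)-c\eta_n$.

**Corollary 3.** For every $\varepsilon\in(0,1)$,
$$\mathcal L(\varepsilon;R)=\{L:\Psi^*(L_{S_1},\dots,L_{S_J})\ge1-\varepsilon\}.$$
If all blocks are singletons, then $s_n(M)=\Psi_{V(\underline u)}(\ell)+O(n^{-1/2})$.

The first claim follows because $\Psi^*$ is continuous and strictly decreasing, and because a code can be shrunk to prescribed sizes by deleting its worst messages. The second holds because $\mathcal U$ is then a point. Thus, at corners, the achievable vectors $(\log M_{S_j})_j$ are determined to within $O(1)$. For $K=2$ this sharpens the main theorem of [1].

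Inverting Theorems 1 and 2 when $J=1$ gives the sum rate.

**Corollary 4.** Let $K\ge2$, let only the full set of users be tight, and put $p=\sum_kP_k$. For large $b_0$, the maximum of $\sum_k\log M_k$ at error probability $\varepsilon$ is
$$n\mathsf C(p)+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n-\theta_n.$$
For $\varepsilon\ge\frac12$, we have $V_\varepsilon=\mathsf V(p)+(1+p)^{-2}\sum_{k<l}P_kP_l$ and $\theta_n=O(1)$. For $\varepsilon<\frac12$, we have $c\sqrt{\log n}\le\theta_n\le C\sqrt{\log n}$ and
$$V_\varepsilon=\mathsf V(p)+\frac1{4(1+p)^2}\min_\xi\iint\sum_k|\xi_k(x)-\xi_k(y)|\,dx\,dy,$$
where $\xi$ ranges over layerings with moments $(P_k,R_k)_k$.

## III. Proof of Theorem 2

Section III-A relates covariance matrices to layerings. Sections III-B to III-D prove a normal approximation for a class of inputs that we call regular. Section III-E finds a regular subcode inside any good code, and Section III-F completes the converse. Section III-G proves achievability, and Section III-H proves parts (b) and (c).

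### A. Layerings and covariance matrices

For $n\times n$ matrices $A_k\succeq0$ of bounded norm, define
$$f(S)=\tfrac1n\operatorname{tr}\mathsf C(A_S),\qquad u_j(A)=\tfrac1n\sum_{k\in B_j}\operatorname{tr}A_k^2.$$
The function $f$ is nondecreasing and submodular. So is $f_j(T)=f(S_{j-1}\cup T)-f(S_{j-1})$ for $T\subseteq B_j$.

A *base* of $f_j$ is a vector $R'$ with $R'_T\le f_j(T)$ for all $T$, with equality for $T=B_j$. By [18], the bases are the convex combinations of the vectors of increments of $f_j$ along orderings of $B_j$. Moreover, every nonnegative vector satisfying the inequalities lies below a base.

**Proposition 5.**

(i) Let $\beta$ be small. Suppose that $|\frac1n\operatorname{tr}A_k-P_k|$, $\frac1n\|A_{S_j}-p_jI\|_{\rm tr}$ and $R_S-f(S)$ are at most $\beta$ for all $k\in S_J$, all $j$ and all $S\subseteq S_J$. Then
$$\underline u_j-C\beta\le u_j(A)\le\bar u_j+C\beta.$$
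If in addition $|B_j|\ge2$ and $f(S)\ge R_S+\sigma$ whenever $S_{j-1}\subsetneq S\subsetneq S_j$, for a small $\sigma>0$, then $u_j(A)\le\bar u_j+C\beta-c\sigma$.

(ii) For every $u\in\mathcal U$ and fixed $a>0$, there are matrices of bounded norm with $\operatorname{tr}A_k=nP_k+O(1)$, $A_{S_j}=p_jI$ and $u_j(A)=u_j+O(\eta_n)$, such that $f(S)\ge R_S+a\eta_n$ for every nontight $S$.

*Proof.* (i) The lower bound is the Cauchy–Schwarz inequality.

Let $N_A(x)$ be the fraction of eigenvalues of $A$ exceeding $x$. Add $A_k$ to a matrix $A\succeq0$ one rank-one spectral piece at a time. By interlacing, a piece with eigenvalue $\lambda$ raises $nN$ by the indicator of a set of measure $\lambda$. The functional $\Theta$ is concave and homogeneous, and $\Theta(1_E)=|E|^2$. Hence
$$\Theta(N_{A+A_k}-N_A)\ge\tfrac1n\operatorname{tr}A_k^2.$$
Apply this along each ordering of $B_j$, starting from $A_{S_{j-1}}$, and average over orderings. For any base $R'$ of $f_j$, we obtain functions $\xi'_k\ge0$ with moments $(\frac1n\operatorname{tr}A_k,R'_k)$ such that
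$$\sum_k\xi_k'=N_{A_{S_j}}-N_{A_{S_{j-1}}},\qquad\sum_k\Theta(\xi_k')\ge u_j(A).$$

Let $\bar u_j(P',R')$ be the optimal value for general moments. This function is concave. The construction with $A_k=P'_kI$ shows that $\bar u_j\ge\underline u_j$. It also shows that the function is defined on a neighborhood of $(P,R)$ among moments with the same block sums, because the constraints for proper subsets of $B_j$ are strict. It is therefore Lipschitz near $(P,R)$.

Under the hypotheses, the positive part of $(R_k-C\beta)_{k\in B_j}$ lies below a base $R'$. Comparing sums gives $R'_k=R_k+O(\beta)$. Also, $\sum_k\xi_k'$ is within $2\beta$ of $1_{\mathcal I_j}$ in $L^1$. Normalizing $\xi'$ on $\mathcal I_j$ produces a layering and changes the moments and value by $O(\beta)$. This proves the upper bound.

For the last claim, let $R^0$ be the rate vector of the constant layering with powers $P_k$. By (1),
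$$\bar u_j(P,R')\le|\mathcal I_j|^2-c|R'-R^0|,$$
with equality at $R^0$. By concavity there is a unit vector $\omega$ with zero sum on $B_j$ such that $\bar u_j(P,R+t\omega)\le\bar u_j-ct$ for small $t\ge0$. Repeat the argument with $R+c\sigma\omega$ in place of $R$.

(ii) Call a layering *ordered* if, for some ordering of the users, every partial sum $\xi_1+\dots+\xi_i$ is nonincreasing. We claim that every layering is dominated in value by a finite mixture of ordered layerings with the same average moments.

The ordered layerings form a compact subset of $L^1$, by Helly's theorem. By separation, it therefore suffices to show that they attain the supremum of every functional
$$\sum_k\Big(\lambda\Theta(\xi_k)+\alpha_k\!\int\xi_k\,dx+\gamma_k\!\int\xi_k\,d\mathsf C\Big),\qquad\lambda\ge0.$$
By approximation, assume that $\gamma_1>\gamma_2>\cdots$, and maximize over step functions on a uniform grid. Suppose that cells $x<y$ and users $k<l$ satisfy $\xi_k(x)<\xi_k(y)$ and $\xi_l(x)>\xi_l(y)$. Transfer a small amount from user $l$ to user $k$ at $x$, and back at $y$. Neither $\Theta$ decreases, since it is symmetric and concave in the cell values, and the linear part strictly increases. So at a maximizer, the sequence $(\xi_k(x)-\xi_k(y))_k$ has no negative term before a positive one. Its total is zero, so its partial sums are nonnegative. The claim follows, and with it the existence of the maximum in Definition 2.

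Next we realize an ordered layering by matrices. Round its partial sums down to multiples of $1/n$, and extend them by $1$ to the left of $\mathcal I_j$ and by $0$ to the right. This gives eigenvalue counting functions that increase from $N_{p_{j-1}I}$ to $N_{p_jI}$.

Consider consecutive functions $N_A\le N'$ and the level sets $E_r=\{n(N'-N_A)\ge r\}$. Each is a union of intervals $[x_1,y_1),[x_2,y_2),\dots$ with $x_1<y_1<x_2<\cdots$. Over all $r$, a point occurs as a left endpoint at most as often as its multiplicity in the spectrum of $A$. Assign orthonormal eigenvectors of $A$ to these endpoints.

On the span assigned to $E_r$, the converse of the interlacing theorem [19, Sec. 4.3] gives a rank-one perturbation of trace $|E_r|$ that moves the eigenvalues $x_i$ to $y_i$. The sum $A_k$ of these mutually orthogonal perturbations satisfies
$$N_{A+A_k}=N',\qquad\tfrac1n\operatorname{tr}A_k^2=\tfrac1n\sum_r|E_r|^2=\Theta(N'-N_A).$$
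Thus the matrices reproduce the powers and the value to within $O(1/n)$, and the rates of the layering are within $O(1/n)$ of a base.

Take direct sums of these matrices and of the constant split $P_kI$, in proportions that give the value $u_j$. Reserve a further fraction $a'\eta_n$ of the coordinates for the constant split. Then $f_j(T)\ge R_T+ca'\eta_n$ for $\emptyset\ne T\subsetneq B_j$.

Users outside $S_J$ receive $P_kI$ and form a last block, all of whose constraints are strict. Submodularity gives $f(S)\ge\sum_jf_j(S\cap B_j)$, which proves the required slack for large $a'$ unless $S$ is a union of the blocks $B_1,\dots,B_J$. In that case $f(S)=\mathsf C(P_S)>R_S$ for nontight $S$. ∎

### B. A level inequality for subgaussian measures

Define symmetric Hermite tensors by
$$e^{\langle v,y\rangle-|v|^2/2}=\sum_m\langle\mathsf H_m(y),v^{\otimes m}\rangle.$$
Call $X$ *subgaussian* if $\|\langle X,v\rangle\|_r\le C\sqrt r\,|v|$ for all $v$ and $r\ge1$. Hypercontractivity alone would give the next bound with $D^{m/2}$, which is too weak for our purpose.

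**Lemma 6.** Let $Y$ be subgaussian, with density $\phi\le e^D$ relative to $\mathcal N(0,I)$, where $D\ge1$. Then $|\mathbb E\mathsf H_m(Y)|\lesssim_mD^{m/4}$ for all $m\ge1$.

*Proof.* Replace $Y$ by $(Y+G)/\sqrt2$, with $G$ an independent standard Gaussian. Then average its law with $\mathcal N(0,I)$. This multiplies $\mathbb E\mathsf H_m(Y)$ by $2^{-m/2-1}$ and preserves the hypotheses. We may thus assume that $\phi\ge\frac12$ is smooth with bounded derivatives.

Let $W_t$ be Brownian motion and $\phi_t(x)=\mathbb E\phi(x+W_{1-t})$. Solve
$$dY_t=dW_t+b_t\,dt,\qquad b_t=\nabla\log\phi_t(Y_t),\qquad Y_0=0.$$
By Girsanov's theorem and Itô's formula, $Y_1$ has the law of $Y$ (see [15]), and
$$\log\phi(Y_1)=\int_0^1\langle b_t,dW_t\rangle+\frac12\int_0^1|b_t|^2dt.$$
Write $Y_1=G+U$, with $G=W_1$ and $U=\int_0^1b_t\,dt$. The exponential martingale of $-b/2$ gives
$$1\ge\mathbb E\exp\Big(-\tfrac12\log\phi(Y_1)+\tfrac18\!\int_0^1|b_t|^2dt\Big)\ge e^{-D/2}\,\mathbb Ee^{|U|^2/8}.\tag{2}$$
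Hence $\||U|\|_r\le C\sqrt{Dr}$. Also, $U=Y_1-G$ is subgaussian.

Let $\hat U=U+G'$, with $G'$ an independent standard Gaussian. Expanding $\mathsf H_m(G+U)$, we see that it suffices to bound, for $i+j=m$,
$$T=\mathbb E[\mathsf H_i(G)\otimes U^{\otimes j}]/j!=\mathbb E[\mathsf H_i(G)\otimes\mathsf H_j(\hat U)].$$
Regard $T$ as a map from $j$-tensors to $i$-tensors. Since $\mathsf S(\mathsf H_i(G))\preceq I$, we have $|Th|^2\le\mathbb E\langle U^{\otimes j},h\rangle^2$. Moreover,
$$j!\,\langle u^{\otimes j},\mathsf H_j(w)\rangle=\mathbb E\langle u,w+\mathrm iG'\rangle^j.$$
Take $h=\mathsf H_j(w)$ with $w$ an independent copy of $\hat U$, which is subgaussian. This gives
$$\mathbb E|T\mathsf H_j(\hat U)|^2\lesssim_m\mathbb E|U|^{2j}\lesssim_mD^j.$$

Let $F(x,w)=\langle\mathsf H_i(x),T\mathsf H_j(w)\rangle/|T\mathsf H_j(w)|$, with $0/0=0$. By hypercontractivity in $x$, its $L^r$ norm under the standard Gaussian law on $\mathbb R^{2n}$ is at most $r^{i/2}$ for $r\ge2$. Relative to that law, $(G,\hat U)$ has density
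$$\varrho(x,w)=\mathbb E[e^{\langle U,w\rangle-|U|^2/2}\mid G=x].$$
Jensen's inequality and (2) give $\int\varrho^{6/5}\le\mathbb Ee^{3|U|^2/25}\le e^{D/2}$. By Hölder's inequality,
$$\|F(G,\hat U)\|_2\le\|F(G,\hat U)\|_{2D}\le e^{1/4}(12D)^{i/2}.$$
Finally, $|T|^2=\mathbb E\big[F(G,\hat U)\,|T\mathsf H_j(\hat U)|\big]\lesssim_mD^{m/2}$. ∎

### C. From the output to the individual codebooks

Through Section III-F, only the users in $S_J$ are present, and $K$ denotes their number. Write $q=q_J$, $Y_S=X_S+Z$ and $Y=Y_{S_J}$.

**Definition 3.** Independent centered inputs $X_k$, with covariances $A_k$, are *regular* if the following hold with fixed constants.

* **(R1)** Each $X_k$ is subgaussian, and $|X_k|\le C\sqrt n$.
* **(R2)** $\||X_k|^2-nP_k+\Delta_k\|_2\le C$ for some numbers $0\le\Delta_k\le C\sqrt n$.
* **(R3)** There is an event $\mathcal E$ such that $\Pr(\mathcal E,Y\in\cdot)\le e^{C\sqrt n}\mathcal N(0,qI)$, and $\mathbb E[1_{\mathcal E}F^2]\ge c\,\mathbb EF^2$ for every $F=\sum_kF_k(X_k)$.

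Define the symmetric Appell tensors $\mathsf Q_m$ and cumulant tensors $\kappa_m$ of $X$ by
$$\frac{e^{\langle v,X\rangle}}{\mathbb Ee^{\langle v,X\rangle}}=\sum_m\langle\mathsf Q_m(X),v^{\otimes m}\rangle,\qquad\log\mathbb Ee^{\langle v,X\rangle}=\sum_m\langle\kappa_m(X),v^{\otimes m}\rangle.$$
Note that $\mathbb E\mathsf Q_m(X)=0$ for $m\ge1$.

**Proposition 7.** Regular inputs satisfy
$$\|\mathsf S(\mathsf Q_m(X_k))\|\lesssim_mn^{m/4}\qquad(m\ge1),\tag{3}$$
$$|\kappa_m(X_k)|\lesssim_mn^{m/4-\max\{1/4,\,(m-2)/8\}}\qquad(m\ge3).\tag{4}$$
In particular, for symmetric $O$,
$$\operatorname{Var}(X_k^\top OX_k)\le Cn^{3/2}\|O\|^2.\tag{5}$$

*Proof.* Let $d=\lceil\sqrt n\rceil$, and let $\mathsf N(U)$ be the $\ell^4$ norm of the $d$ largest singular values of the map $h\mapsto\langle U,h\rangle\in L^2$. Thus $\mathsf N(U)^4$ is the sum of the squares of the $d$ largest eigenvalues of $\mathsf S(U)$.

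This is a norm, and it is monotone in $\mathsf S(U)$. It does not increase under symmetrization or multiplication by an indicator. It is submultiplicative on tensor products of independent factors, and it equals $|U|$ for deterministic $U$.

Put $H_m=q^{m/2}\mathsf H_m(Y/\sqrt q)$ and $h_m=\mathbb E[1_{\mathcal E}H_m]$. Since $\Pr(\mathcal E)\ge c$, Lemma 6 applies conditionally on $\mathcal E$ with $D=C\sqrt n$. It gives $|h_m|\lesssim_mn^{m/8}$. Multiplying two generating functions shows that, on symmetric tensors,
$$\mathsf S(1_{\mathcal E}H_m)=\sum_{i=0}^m\frac{q^{m-i}}{(m-i)!}\binom{2i}i\,I^{\otimes(m-i)}\otimes h_{2i}\tag{6}$$
as quadratic forms, where $h_{2i}$ is an $n^i\times n^i$ matrix. The term $i=m$ has Frobenius norm $\lesssim_mn^{m/4}$. The other terms have operator norm $\lesssim_mn^{(m-1)/4}$. Therefore $\mathsf N(1_{\mathcal E}H_m)\lesssim_mn^{m/8}$.

Let $X_0=Z$ and $\rho_m=\mathbb EH_m$. By independence, the generating function of $H_m$ factorizes, so
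$$H_m=\sum_{m_0+\dots+m_{K+1}=m}\operatorname{Sym}\big(\mathsf Q_{m_0}(X_0)\otimes\dots\otimes\mathsf Q_{m_K}(X_K)\otimes\rho_{m_{K+1}}\big).\tag{7}$$
The part $L_m=\rho_m+\sum_{k\ge1}\mathsf Q_m(X_k)$ is additive in the inputs. Hence (R3) gives
$$\rho_m\rho_m^\top+\sum_{k\ge1}\mathsf S(\mathsf Q_m(X_k))=\mathsf S(L_m)\preceq C\,\mathsf S(1_{\mathcal E}L_m).\tag{8}$$

Let $a_0=1$, and let $a_m$ be $n^{-m/8}$ times the largest of $|\rho_m|$ and the numbers $\mathsf N(\mathsf Q_m(X_k))$, $0\le k\le K$. For the noise, $\mathsf N(\mathsf Q_m(Z))\le d^{1/4}\le Cn^{1/8}$. Fix $m_*$ and put $\gamma=(Cm_*)^C$. By (7) and (8), for $1\le m\le m_*$,
$$a_m\le C\Big(\gamma^m+{\sum}'a_{m_0}\cdots a_{m_{K+1}}\Big),$$
where the sum is over compositions of $m$ with at least two nonzero parts.

The polynomial $\alpha(x)=\sum_{m=1}^{m_*}a_mx^m$ therefore satisfies $\alpha(x)\le C'(\gamma x+\alpha(x)^2)$ as long as $\gamma x\le\frac12$ and $\alpha(x)\le1$. Since $\alpha(0)=0$, continuity gives $\alpha(c/\gamma)\le1$. Hence $a_m\lesssim_m1$, which proves (3). The case $m=2$ gives (5).

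Differentiating the cumulant generating function gives
$$(m+1)\kappa_{m+1}(X_k)=\mathbb E[X_k\otimes\mathsf Q_m(X_k)].$$
View this tensor as an $n\times n^m$ matrix $T$. It has rank at most $n$, and $T^\top T\preceq\|A_k\|\,\mathsf S(\mathsf Q_m(X_k))$. So $|T|^2$ is at most $C$ times the sum of the $n$ largest eigenvalues of $\mathsf S(\mathsf Q_m(X_k))$. That sum is at most
$$nd^{-1/2}\,\mathsf N(\mathsf Q_m(X_k))^2\lesssim_mn^{(m+3)/4}.$$
This proves (4) for cumulants of order at least four.

For order three, use (6)–(8) with $m=2$. We have $\rho_1=0$, and $\|h_2\|\le C$ by (R1). Hence $\mathsf S(\mathsf Q_2(X_k))\preceq CI+Ch_4$. The sum of its $n$ largest eigenvalues is at most $Cn+C\sqrt n\,|h_4|\le Cn$, as required. ∎

### D. A Berry–Esseen theorem for regular inputs

For $\Sigma\succ0$, define the information density
$$\imath_S^\Sigma=\tfrac12\log\det\Sigma+\tfrac12Y_S^\top\Sigma^{-1}Y_S-\tfrac12|Z|^2.$$
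In particular, $\imath_j:=\imath_{S_j}^{q_jI}$ satisfies
$$\imath_j=n\mathsf C(p_j)+\frac{|X_{S_j}|^2-np_j+2\langle X_{S_j},Z\rangle-p_j(|Z|^2-n)}{2q_j}.\tag{9}$$
Let $O_1,\dots,O_J$ be symmetric matrices of bounded norm, at most one of them nonzero. Put
$$\Xi_j=\frac{\imath_j-n\mathsf C(p_j)}{\sqrt n}-\frac{Y_{S_j}^\top O_jY_{S_j}-q_j\operatorname{tr}O_j}{2n}.$$

**Proposition 8.** For regular inputs, uniformly over bounded $\ell'$,
$$\Pr(\Xi\ge\ell')=\Psi_{V^0+\Gamma}(\ell'+\mu)+O(n^{-1/2}),$$
where $\Gamma$ is symmetric and, for $i\le j$,
$$\Gamma_{ij}=\frac1{nq_iq_j}\sum_{\substack{k,l\in S_i\\k<l}}\operatorname{tr}(A_kA_l),\qquad\mu_j=\frac{\Delta_{S_j}}{2q_j\sqrt n}+\frac{\operatorname{tr}(O_j(A_{S_j}-p_jI))}{2n}.$$

*Proof. Step 1: contractions of cumulants.* Let $G_l\sim\mathcal N(0,A_l)$ be independent, and let each $W_l$ be either $X_l$ or $G_l$. Fix $k$ and write
$$e^{-v^\top A_kv/2}\,\mathbb Ee^{\langle v,X_k\rangle}=1+\sum_{m\ge3}\langle\mathsf c_m,v^{\otimes m}\rangle.\tag{10}$$
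We claim that every product $\mathcal W=W_{l_1}\otimes\dots\otimes W_{l_m}$, with repetitions allowed, satisfies
$$n^{-m/2}\|\langle\mathsf c_m,\mathcal W\rangle\|_2\lesssim_mn^{-\max\{1/2,\,m/16\}}.\tag{11}$$

With primes denoting independent copies, (R1) gives
$$|\mathbb E[\mathcal W\otimes\mathcal W]|^2=\mathbb E\prod_i\langle W_{l_i},W'_{l_i}\rangle^2\lesssim_mn^m.$$
Hence $\|\langle\mathsf c_m,\mathcal W\rangle\|_2\lesssim_mn^{m/4}|\mathsf c_m|$. The tensor $\mathsf c_m$ is a sum of products of cumulants of order at least three. So (4) proves (11) for $m\ge6$.

For $m=3,4,5$, we have $\mathsf c_m=\kappa_m(X_k)$ and $|\mathsf c_m|\le Cn^{(m-1)/4}$. We bound the variance and the mean separately.

For the variance, expand each power $W_l^{\otimes a}$ as a combination of the tensors $\operatorname{Sym}(\mathsf Q_i(W_l)\otimes\mathbb EW_l^{\otimes(a-i)})$. We have $|\mathbb EW_l^{\otimes r}|\le Cn^{r/4}$. By (R1) and (3), we also have $\|\mathsf S(\mathsf Q_i(W_l))\|\le Cn^{(i-1)/2}$ for $i\ge1$. Thus $\|\operatorname{Cov}\mathcal W\|\le Cn^{(m-1)/2}$, and $\langle\mathsf c_m,\mathcal W\rangle$ has standard deviation $O(n^{(m-1)/2})$.

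For the mean, expand $\mathbb E\mathcal W$ in cumulants. Every term containing a cumulant of order at least three has norm $O(n^{(m-1)/4})$. Pure pairings occur only for $m=4$, and by (5) they contribute
$$24\langle\mathsf c_4,A_l\otimes A_{l'}\rangle=\operatorname{Cov}(X_k^\top A_lX_k,X_k^\top A_{l'}X_k)-2\operatorname{tr}(A_lA_kA_{l'}A_k)=O(n^{3/2}).$$
This proves (11).

*Step 2: Gaussian replacement.* Put
$$T_j=\frac1{q_j\sqrt n}\sum_{k<l\text{ in }S_j}\langle X_k,X_l\rangle.$$
Fix a user $l_0$ and $z\in\mathbf 1+\mathrm i\mathbb R^J$ with $|z|\le\log n$. We replace $X_k$ by $G_k$ in $T$ for each $k\ne l_0$ in turn. For every intermediate version of $T$, (R1) and Hölder's inequality give
$$\mathbb E[e^{2\langle\mathbf 1,T\rangle}\mid X_{l_0}]\le C.\tag{12}$$

Condition on all vectors except the one being replaced. It enters $\langle z,T\rangle$ as $\langle v,X_k\rangle$, where $v=n^{-1/2}\sum_{l\ne k}c_lW_l$ and $|c_l|\le C|z|$. The change in the conditional expectation of $e^{\langle z,T\rangle}$ is its Gaussian value times the series $\sum_{m\ge3}\langle\mathsf c_m,v^{\otimes m}\rangle$.

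By (11), the terms with $m\le\log^3n$ have total $L^2$ norm at most $C|z|^{16}n^{-1/2}$. For the others, note that (10) is entire and bounded by $e^{C|v|^2}$. Cauchy's estimate bounds the $m$th term by $(C|v|^2/m)^{m/2}$. Its $L^2$ norm is at most
$$\big(C|z|^2(1/m+1/n)\big)^{m/2}\le2^{-m}.$$
By (12) and conditional Cauchy–Schwarz, the replacements change $\mathbb E[e^{\langle z,T\rangle}\mid X_{l_0}]$ by $O(|z|^{16}n^{-1/2})$ in $L^2$.

After the replacements, $\langle z,T\rangle=\langle w,G\rangle+G^\top\mathsf MG$ for a standard Gaussian $G$ of dimension $O(n)$. Here $\operatorname{tr}\mathsf M=0$, $\|\mathsf M\|\le C|z|/\sqrt n$ and $|w|\le C|z|$. The conditional expectation of its exponential is
$$\det(I-2\mathsf M)^{-1/2}e^{w^\top(I-2\mathsf M)^{-1}w/2}=\exp\big(\tfrac12z^\top\Gamma z+\chi+O(|z|^3n^{-1/2})\big).$$
The variable $\chi$ is a combination of the centered forms $n^{-1}(X_{l_0}^\top A_lX_{l_0}-\operatorname{tr}A_lA_{l_0})$. So $\mathbb E\chi=0$, and $\|\chi\|_2\le C|z|^2n^{-1/4}$ by (5).

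The real parts of $\frac12z^\top\Gamma z$ and $\frac12z^\top\Gamma z+\chi$ are bounded above, since both are bounded positive semidefinite forms evaluated at $z$. By Taylor's theorem, $\mathcal R(z)=\mathbb E[e^{\langle z,T\rangle}\mid X_{l_0}]-e^{z^\top\Gamma z/2}$ satisfies
$$\|\mathcal R(z)\|_2\le C|z|^{16}n^{-1/4},\qquad|\mathbb E\mathcal R(z)|\le C|z|^{16}n^{-1/2}.$$
For $|z|>\log n$ we use only $|\mathcal R(z)|\le C$.

Let $F(a)=\Psi_{V^0}(-a)$. Laplace inversion gives
$$F(a)=\frac1{(2\pi)^J}\int_{\mathbb R^J}\frac{e^{\langle z,a\rangle+z^\top V^0z/2}}{z_1\cdots z_J}\,dt,\qquad z=\mathbf 1+\mathrm it.$$
The integrand has Gaussian decay. Hence, for bounded $a$,
$$\mathbb EF(a+T)=\Psi_{V^0+\Gamma}(-a)+O(n^{-1/2}),\qquad\operatorname{Var}\big(\mathbb E[\partial_jF(a+T)\mid X_{l_0}]\big)=O(n^{-1/2}).\tag{13}$$

*Step 3: the noise.* Condition on the inputs, and use an eigenbasis of the nonzero $O_j$, if there is one. Then $\Xi$ is a sum of $n$ independent vectors. By (9), (R1) and (R2), its conditional covariance differs from $V^0$ by $O(n^{-1/2})$ in expectation. The expected sum of the centered third absolute moments is also $O(n^{-1/2})$.

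The Berry–Esseen theorem [20] bounds the Gaussian approximation error on convex sets by a constant times that sum, whenever the covariance is at least $V^0/2$. This condition fails with probability $O(n^{-1/2})$. Therefore
$$\Pr(\Xi\ge\ell')=\mathbb EF\big(\mathbb E[\Xi\mid X]-\ell'\big)+O(n^{-1/2}).$$
Up to an $L^2$ error $O(n^{-1/2})$,
$$\mathbb E[\Xi_j\mid X]=T_j-\mu_j-\sum_{k\in S_j}\zeta_{jk},\qquad\zeta_{jk}=\frac{X_k^\top O_jX_k-\operatorname{tr}O_jA_k}{2n}.$$
Each $\zeta_{jk}$ is a centered function of $X_k$, with $L^2$ norm $O(n^{-1/4})$ by (5). Expand $F$ to first order in these variables. The quadratic remainder is $O(n^{-1/2})$, and so is the linear term, by the second estimate in (13). The first estimate completes the proof. ∎

### E. An extremal product subcode

For the converse, fix the best messages of the users outside $S_J$ and remove those users. Let $s_*\in[\Psi^*(\ell)-\eta_n,\Psi^*(\ell)]$. This number is bounded away from zero. Suppose that a code has success probability $s_*+g_0$, with $g_0\ge n^{-1/2}$.

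For a product $\mathcal M=\prod_k\mathcal M_k$ of nonempty message subsets, let $s(\mathcal M)$ be the success probability of the original decoder on $\mathcal M$. Let $r_k$ be the radius of the smallest ball containing the codewords indexed by $\mathcal M_k$. Choose $\mathcal M$ to maximize
$$\big((s(\mathcal M)-s_*)^+\big)^\Lambda\prod_k|\mathcal M_k|\,e^{-r_k^2/(2\tau)}.$$
Here $\Lambda\ge3$ is a large constant. The constant $\tau\ge2q$ is fixed in Section III-F, and $\Lambda$ does not depend on it. Put
$$\bar s=s(\mathcal M),\quad g=\bar s-s_*>0,\quad\Delta_k=nP_k-r_k^2\ge0,\quad\Delta=\sum_k\Delta_k,\quad\delta=\sum_k\log\frac{M_k}{|\mathcal M_k|}.$$
Comparison with the whole code gives
$$0\le\delta\le\frac\Delta{2\tau}+\Lambda\log\frac g{g_0}.\tag{14}$$

Draw the messages uniformly from $\mathcal M$. Let $X_k$ be the codeword of user $k$ minus its mean, and shift the decoder accordingly. Let $\mathcal D$ be the event of correct decoding, and let $s_k$ be its conditional probability given the message of user $k$.

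Since decoding sets are disjoint, a change of measure as in [12] gives, for all $S$, $\Sigma$ and measurable $\mathcal B$,
$$\mathbb E\big[1_{\mathcal D}\,e^{-\imath_S^\Sigma}\,1\{Y_S\in\mathcal B\}\big]\le\frac{\mathcal N(0,\Sigma)(\mathcal B)}{|\mathcal M_S|},\qquad|\mathcal M_S|:=\prod_{k\in S}|\mathcal M_k|.\tag{15}$$

**Proposition 9.** The inputs $X_k$ are regular, $\delta=O(\sqrt n)$, and $\|s_k-\bar s\|_2\le Cg$.

*Proof. Single messages.* Suppose that $a=|\mathcal M_k|\ge2$. Deleting one message changes $g$ to $g+(\bar s-s_k)/(a-1)$ and does not increase $r_k$. By maximality, the new value is at most
$$g\Big(\frac a{a-1}\Big)^{1/\Lambda}\le g+\frac g{\Lambda(a-1)}.$$
Hence $s_k\ge\bar s-g/\Lambda$ for every message. This is trivial when $a=1$.

*Concentration.* Consider a subset of $\mathcal M_k$ whose codewords lie in a ball of radius $r'$. Restricting to it leaves an excess success probability of at least $g(1-1/\Lambda)$. By maximality, its relative size is at most $4e^{-(r_k^2-r'^2)/(2\tau)}$.

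Let $o$ be the center of the smallest enclosing ball, let $v$ be a unit vector, and let $t\ge0$. A codeword $x$ with $\langle x-o,v\rangle\ge t$ satisfies $|x-o-tv|^2\le r_k^2-t^2$. Therefore
$$\Pr(\langle x-o,v\rangle\ge t)\le4e^{-t^2/(2\tau)},\qquad\Pr(|x-o|^2\le r_k^2-t)\le4e^{-t/(2\tau)}.$$
The mean is thus within $O(1)$ of $o$. This proves (R1), together with
$$\||X_k|^2-r_k^2\|_2\le C,\qquad|X_k|^2\le r_k^2+C\sqrt n.$$

*Subrectangles.* A subrectangle $\mathcal M'$ of relative size $\theta$ satisfies $s(\mathcal M')-s_*\le g\theta^{-1/\Lambda}$. In particular, $\Pr(s_k-\bar s\ge tg)\le(1+t)^{-\Lambda}$, which gives $\|s_k-\bar s\|_2\le Cg$. Also,
$$\theta\,(s(\mathcal M')-\bar s)\le\theta^{1-1/\Lambda}-\theta\le1/\Lambda.$$

Let $h$ be the conditional success probability given two messages, minus $\bar s$. It has mean zero, and the complement of a rectangle is a disjoint union of two rectangles. So its integral over any rectangle is at most $2/\Lambda$ in absolute value. As $|h|\le1$, its norm as an operator on $L^2$ satisfies
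$$\|h\|^4\le\mathbb E[h(x,y)h(x,y')h(x',y)h(x',y')]\le8/\Lambda.$$
The same argument applies to $h=s_k-\bar s$.

Write an additive function $F$ as a constant plus centered functions of the separate inputs, and expand $F^2$. Use $s_k\ge\bar s-1/\Lambda$ for the squares and the operator bound for the cross terms. For large $\Lambda$, this gives
$$\mathbb E[1_{\mathcal D}F^2]\ge(\bar s-C_K\Lambda^{-1/4})\,\mathbb EF^2\ge\tfrac12s_*\,\mathbb EF^2.$$

*Truncation.* By (9), the positive part of $\imath_J-n\mathsf C(p_J)+\Delta/(2q)$ has second moment at most $Cn$, conditionally on any one message. Let $\mathcal E$ be the part of $\mathcal D$ on which this variable is at most $b_1\sqrt n$. Then
$$\mathbb E[1_{\mathcal D\setminus\mathcal E}F^2]\le Cb_1^{-2}\,\mathbb EF^2,$$
so the second condition of (R3) holds for a large constant $b_1$.

Since $\tau\ge2q$ and $g/g_0\le\sqrt n$, (14) and (15) give
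$$\Pr(\mathcal E,Y\in\cdot)\le e^{C\sqrt n-\Delta/(4q)}\,\mathcal N(0,qI).$$
This completes (R3). As $\Pr(\mathcal E)\ge c$, it also gives $\Delta=O(\sqrt n)$. Both (R2) and $\delta=O(\sqrt n)$ follow. ∎

### F. Completion of the converse

We first constrain the covariances. Write
$$\imath_S:=\imath_S^{I+A_S}=nf(S)+\zeta_S+\omega_S,$$
where $\zeta_S$ is the centered version of $\frac12\sum_{k\in S}X_k^\top(I+A_S)^{-1}X_k$. The remaining term satisfies $\|\omega_S\|_2\le C\sqrt n$. By (5) and Proposition 9,
$$|\mathbb E[1_{\mathcal D}\zeta_S]|\le Cgn^{3/4}.\tag{16}$$
Jensen's inequality in (15) gives $\mathbb E[\imath_S\mid\mathcal D]\ge\log|\mathcal M_S|+\log\bar s$. Hence
$$f(S)\ge R_S-C(n^{-1/2}+gn^{-1/4}).$$

Let $\nu=\max_j\frac1n\|A_{S_j}-p_jI\|_{\rm tr}$, attained at $j_0$. The last inequality for $S=S_j$, together with (R2) and the strong concavity of $\mathsf C$ on bounded intervals, gives $\nu=o(1)$.

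Apply Proposition 5(i) with $\beta=C(\nu+n^{-1/2}+gn^{-1/4})$. There is a point $u\in\mathcal U$ within $O(\beta)$ of $u(A)$. For any such point, $V^0+\Gamma=V(u)+O(\beta)$.

To cancel the contribution of $\nu$, we perturb one reference distribution. Set $O_{j_0}=\vartheta\operatorname{sign}(A_{S_{j_0}}-p_{j_0}I)$ for a constant $\vartheta$, and set the other $O_j$ to zero. With $\Sigma_j^{-1}=q_j^{-1}I-O_j/\sqrt n$, expanding the determinant gives
$$\imath_{S_j}^{\Sigma_j}=n\mathsf C(p_j)+\sqrt n\,\Xi_j+O(1).$$
Let $\mathcal H$ be the event that $\imath_{S_j}^{\Sigma_j}\ge\log|\mathcal M_{S_j}|-\frac12\log n$ for every $j$, and put $\pi=\Pr(\mathcal H\setminus\mathcal D)$. By (15),
$$\bar s+\pi\le\Pr(\mathcal H)+Jn^{-1/2}.$$

Let $x=\Delta/(2q\sqrt n)$ and $y=\delta/\sqrt n$, and let $\mathbf e_j$ denote the coordinate vectors. Proposition 8 yields
$$\bar s+\pi\le\Psi_{V(u)}\big(\ell+x\mathbf e_J+\tfrac12\vartheta\nu\,\mathbf e_{j_0}-y\mathbf 1\big)+C\beta+C_\vartheta n^{-1/2}.$$
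On bounded sets, every partial derivative of $\Psi_{V(u)}$ is at most $-c$. Since $\nu=o(1)$, a large $\vartheta$ cancels the term $C\nu$ in $C\beta$. Thus
$$\bar s+\pi\le\Psi_{V(u)}(\ell+x\mathbf e_J-y\mathbf 1)+C(n^{-1/2}+gn^{-1/4}).\tag{17}$$

By (14), $x-y\ge x/2-o(1)$. Since $\bar s$ is bounded below, (17) bounds $x$, for large $n$, by a constant independent of $\tau$. The first term of (17) is therefore at most $\Psi_{V(u)}(\ell)-c_1x+C_1y$, with $c_1,C_1$ independent of $\tau$.

Now fix $\tau=\max\{2q,\,C_1q/c_1\}$. By (14), the saving $c_1x$ pays for the part of $C_1y$ that is due to $\Delta$. We obtain
$$\bar s+\pi\le\Psi_{V(u)}(\ell)+\frac{C_1\Lambda}{\sqrt n}\log\frac g{g_0}+C(n^{-1/2}+gn^{-1/4}).\tag{18}$$

Take $s_*=\Psi^*(\ell)$. Then (18) implies
$$C_1\Lambda\log(\sqrt n\,g_0)\le C+C_1\Lambda\log(\sqrt n\,g)-\tfrac12\sqrt n\,g.$$
The right side is bounded above, whatever the value of $g$. Hence $g_0=O(n^{-1/2})$, which is the upper bound in Theorem 2(a). ∎

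### G. Achievability

We use the following anticoncentration bound. Suppose that $d$ real quadratic polynomials in a standard Gaussian vector have Hessians of bounded operator norm and covariance matrix at least $cnI_d$. Then
$$\Pr(\text{their values lie in a given unit cube})=O(n^{-d/2}).\tag{19}$$
Indeed, diagonalization shows that a quadratic $\mathcal Q$ with bounded Hessian satisfies $|\mathbb Ee^{\mathrm i\mathcal Q}|\le e^{-c\operatorname{Var}\mathcal Q}$. Esseen's inequality [21] bounds the probability in (19) by a constant times the integral of the modulus of the characteristic function over $|t|\le1$.

Fix $u\in\mathcal U$, and take the matrices of Proposition 5(ii) with $a$ large. Draw the codewords of user $k$ independently from $\mathcal N(0,A_k)$, conditioned on
$$nP_k-1\le|X_k|^2\le nP_k.$$
A positive fraction of the eigenvalues of $A_k$ exceed $P_k/2$. So the local central limit theorem shows that this shell has probability at least $cn^{-1/2}$.

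Exponential tilting and (19) give $\mathbb Ee^{\langle v,X_k\rangle}\le Ce^{v^\top A_kv/2}$. The inputs of the users in $S_J$ are therefore regular, with $\Delta_k=0$ and $\mathcal E$ the whole space.

The Hanson–Wright inequality [22] states that a centered Gaussian quadratic form with matrix $O$ exceeds $t$ in absolute value with probability at most $2e^{-c\min\{t^2/|O|^2,\,t/\|O\|\}}$. Conditioning on the shells costs only a power of $n$. It thus changes $\mathbb EX_k^\top OX_k$ by $O(\sqrt{n\log n})$ for bounded $O$. The matrix in Proposition 8 is consequently $V(u)+O(\eta_n)$.

Use minimum-distance decoding. Let $\pi_S$ be the conditional probability, given the transmitted codewords and noise, that fresh codewords for the users in $S$ fit the output at least as well. The error probability is at most
$$\mathbb E\min\Big\{1,\sum_{S\ne\emptyset}M_S\pi_S\Big\}.$$

For nontight $S$, Markov's inequality gives $\pi_S\le Cn^{K/2}e^{-\imath_S}$, where $\imath_S=\imath_S^{I+A_S}$. Since $f(S)\ge R_S+a\eta_n$, the Hanson–Wright inequality gives $M_S\pi_S\le1/n$ outside an event of probability $O(1/n)$.

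For $S=S_j$, we claim that
$$\pi_S\le Cn^{-1/2}e^{-\imath_j}\qquad\text{whenever }|Y_S|^2\ge n/2.\tag{20}$$
Put $y=Y_S$, and let $\mathsf L=[A_k^{1/2}]_{k\in S}$, so that $\mathsf L\mathsf L^\top=p_jI$. Represent the unconditioned fresh codewords as $A_k^{1/2}G_k$, with $G=(G_k)$ standard Gaussian. Tilting by their information density turns the law of $G$ into the posterior law
$$\mathcal N\big(\mathsf L^\top y/q_j,\ (I+\mathsf L^\top\mathsf L)^{-1}\big),$$
whose covariance lies between $I/q_j$ and $I$.

Under this law, consider
$$\mathcal Q=t_0|y-\mathsf LG|^2+\sum_{k\in S}t_k|A_k^{1/2}G_k|^2.$$
Its Hessian has diagonal blocks $2(t_0+t_k)A_k$, so $\operatorname{Var}\mathcal Q\ge cn\sum_k(t_0+t_k)^2$. Its derivative at the mean, in the direction $\mathsf L^\top y$, equals
$$\frac2{q_j}\Big[\sum_k(t_0+t_k)|A_ky|^2-t_0\Big(p_j|y|^2+\sum_k|A_ky|^2\Big)\Big].$$
This contributes a variance of at least $cn\big((|t_0|-C\sum_k|t_0+t_k|)^+\big)^2$. Together, the two bounds give $\operatorname{Var}\mathcal Q\ge cn|t|^2$.

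By (19), the posterior probability that all shell conditions hold and the information density lies in a given unit interval is $O(n^{-(|S|+1)/2})$. Undo the tilt, sum the geometric series over unit intervals above $\imath_j$, and divide by the shell probabilities. This proves (20).

The condition in (20) fails with probability $O(1/n)$. With all $O_j=0$, the error probability is therefore at most
$$\mathbb E\min\big\{1,\ Ce^{-\sqrt n\min_j(\Xi_j-\ell_j)}\big\}+O(1/n).$$
If $E$ is an independent unit exponential variable, the expectation equals
$$1-\Pr\big(\Xi\ge\ell+n^{-1/2}(E+\log C)\mathbf 1\big).$$
By Proposition 8, this is $1-\Psi_{V(u)}(\ell)+O(\eta_n)$. Maximizing over $u$ completes the proof of Theorem 2(a).

For the constant split $A_k=P_kI$, the nontight constraints have constant slack, and the conditioned covariances are $(P_k+O(1/n))I$. The error term is then $O(n^{-1/2})$, which gives Theorem 1. ∎

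### H. The optimal dispersion and the $\sqrt{\log n}$ term

*Proof of Theorem 2(b).* Ehrhard's inequality [23] states that the Gaussian measure, composed with $\Phi^{-1}$, is concave under Minkowski combinations of convex sets. So $\Phi^{-1}\circ\Psi_{V(\bar u)}$ is concave. Let $\alpha$ be its value at $\ell$ and $-w$ its gradient there. Every entry of $w$ is at least $c$.

With $(v_j)_i=1\{i\ge j\}/q_i$, we have
$$V(u)=V(\bar u)+\tfrac12\sum_j(\bar u_j-u_j)v_jv_j^\top.$$
Averaging the tangent bound over the additional Gaussian vector gives
$$\Psi_{V(u)}(\ell)\le\Phi\bigg(\frac\alpha{\sqrt{1+\frac12\sum_j(\bar u_j-u_j)\langle w,v_j\rangle^2}}\bigg).$$
If $\Psi^*(\ell)\ge\frac12$, this forces $\alpha\ge0$, and $\bar u$ is a maximizer. ∎

Under the hypothesis of part (c), $\alpha\ge c$, so the same bound gives
$$\Psi_{V(u)}(\ell)\le\Psi^*(\ell)-c\sum_j(\bar u_j-u_j).\tag{21}$$

*Proof of Theorem 2(c).* Let $|B_j|\ge2$. Run Sections III-E and III-F with $s_*=\Psi^*(\ell)-c_2\eta_n$, where $c_2\le1$. It suffices to derive a contradiction from $g_0\ge n^{-1/2}$ when $c_2$ is small.

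Inequality (18) first gives $g=O(\eta_n)$, and hence $\log(g/g_0)\le O(\log\log n)$. It then gives
$$\Psi^*(\ell)-c_2\eta_n+\pi\le\Psi_{V(u)}(\ell)+o(\eta_n).\tag{22}$$
Let $a>0$ be a small constant, chosen below independently of $c_2$. There are two cases.

*Case 1: $f(S)\ge R_S+a\eta_n$ whenever $S_{j-1}\subsetneq S\subsetneq S_j$.* Proposition 5(i), applied to the constant split, shows that $\underline u_j<\bar u_j$. Applied to our covariances, it lets us choose $u$ in Section III-F with $u_j\le\bar u_j-ca\eta_n$. Then (21) contradicts (22) for small $c_2$.

*Case 2: $f(S)<R_S+a\eta_n$ for some such $S$.* We show that $\pi$ is too large for (22).

By (15), $\mathbb E[1_{\mathcal D}(\log|\mathcal M_S|-\imath_S)^+]\le1$. Hence
$$\mathbb E[1_{\mathcal D}(-\zeta_S)^+]\le an\eta_n+O(\sqrt n).$$
With (16), this gives $\mathbb E[1_{\mathcal D}|\zeta_S|]\le3an\eta_n$. Since $\bar s\ge\frac12$, we obtain $\Pr(\zeta_S\le12an\eta_n)\ge\frac14$.

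By Chebyshev's inequality, with probability at least $\frac18$ this event holds and all of the following are $O(\sqrt n)$:

* $\omega_S$, $|Z|^2-n$, and every $|X_i|^2-nP_i$;
* every inner product between two distinct members of $\{X_1,\dots,X_K,Z\}$, with or without the matrix $(I+A_S)^{-1}$ inserted.

Choose $k\in S\cap B_j$ and $l\in B_j\setminus S$. Shift the noise by
$$h=\frac{b_2X_{S_J}-b_3a\sqrt{\log n}\,(X_k/P_k-X_l/P_l)}{\sqrt n}.$$
Every tight set contains both or neither of $k,l$. So on the above event, the shift raises each $\imath_i$ by $b_2p_i\sqrt n/q_i+O(\log n)$. The correction involving $O_{j_0}$ is $O(\sqrt n)$, with a constant independent of $b_2$. Thus $\mathcal H$ holds after the shift if $b_2$ is large.

The set $S$ contains $k$ but not $l$, and $X_k^\top(I+A_S)^{-1}X_k\ge cn$. So the shift lowers $\imath_S$ by at least $cb_3an\eta_n-O(\sqrt n)$. For large $b_3$, the event
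$$\mathcal H\cap\{\imath_S<\log|\mathcal M_S|-\tfrac12\log n\}$$
therefore has probability at least $\frac18$ under the shifted law.

We have $|h|^2\le C+Ca^2\log n$, and the likelihood ratio of the shift has second moment $\mathbb Ee^{|h|^2}$. By Cauchy–Schwarz, the event has probability at least $cn^{-Ca^2}$ under the original law. This exceeds $n^{-1/4}$ for small $a$. By (15), its intersection with $\mathcal D$ has probability at most $n^{-1/2}$. Hence $\pi\ge n^{-1/4}-n^{-1/2}$, contradicting (22). ∎

## IV. Conclusion and Future Work

For every number of users, the Gaussian MAC has a normal approximation with third-order term $\frac12\log n$ along its whole boundary. For $\varepsilon<\frac12$, the order of the remainder is also determined. It is bounded when all blocks are singletons, and is of order $\sqrt{\log n}$ otherwise. The latter term is the price of keeping the nontight constraints slack while minimizing the dispersion.

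We have not determined the constant in front of $\sqrt{\log n}$. For $\varepsilon\ge\frac12$, with several tight constraints and a block of more than one user, we show in general only that the remainder lies between $-C\sqrt{\log n}$ and $C$. Our converse also applies under the maximal-error criterion, but our achievability proof does not.
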